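# Second-order regularity for fully nonlinear transmission problems, and the failure of the Evans–Krylov theorem across an interface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study transmission problems for two uniformly elliptic operators across a curved interface, with no compatibility conditions on the data. In the plane, solutions are piecewise $C^{2,\alpha}$ for arbitrary operators. In every dimension, if both operators are concave, second-order regularity holds outside a subset of the interface of Hausdorff dimension less than $n-1$. This set is empty under an additional structural hypothesis. It is not empty in general: in high dimension we construct two concave operators and a solution that is not piecewise $C^{1,1}$.

## 1. Introduction

Let $F^\pm$ be $(\lambda,\Lambda)$-elliptic with $F^\pm(0)=0$. We consider bounded continuous viscosity solutions, in the sense of [SS], of
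$$
F^\pm(D^2u)=f^\pm\ \text{ in }\Omega^\pm=B_1\cap\{\pm(x_n-\psi(x'))>0\},\qquad u^+_\nu-u^-_\nu=g\ \text{ on }\Gamma=B_1\cap\{x_n=\psi(x')\}.\tag{1}
$$
Throughout, $0<\alpha<1$, $\psi(0)=0$, $\psi\in C^{2,\alpha}$, $g\in C^{1,\alpha}$ and $f^\pm\in C^{0,\alpha}(\overline{\Omega^\pm})$.

### Previous results

De Silva, Ferrari and Salsa [DFS] proved piecewise $C^{1,\alpha}$ regularity for flat interfaces. Soria-Carro and Stinga [SS] treated curved interfaces when $F^+$ and $F^-$ are close. Jesus and Soria-Carro [JS] treated parabolic equations, and Erneta [E] nonlinear oblique transmission conditions.

At second order, [SS, Theorem 1.3] states pointwise $C^{2,\alpha}$ regularity at $0$ when
$$
F^+=F^-\text{ is concave},\qquad f^+(0)=f^-(0),\qquad g(0)D^2\psi(0)=0.\tag{2}
$$
Ricarte, Barroso and Tavares [RBT] replace concavity by quasiconcavity or by an ellipticity ratio close to one. They keep the single operator and both compatibility conditions. Erneta [E, §1.1] records piecewise $C^{1,1}$ regularity for convex transmission problems as an open question.

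### New results

In the plane, every hypothesis in (2) can be dropped.

**Theorem 1.** Let $n=2$. There is $\alpha_0(\lambda,\Lambda)>0$ such that, for $\alpha<\alpha_0$ and arbitrary $F^\pm$,
$$
\|u^\pm\|_{C^{2,\alpha}(\overline{\Omega^\pm\cap B_{1/2}})}\le C\big(\|u\|_{L^\infty}+\|g\|_{C^{1,\alpha}}+\|f^+\|_{C^{0,\alpha}}+\|f^-\|_{C^{0,\alpha}}\big),
$$
where $C=C(\lambda,\Lambda,\alpha,\|\psi\|_{C^{2,\alpha}})$.

**Theorem 2.** Let $n\ge2$ and let $F^+$ and $F^-$ be concave.

(a) There are $\gamma=\gamma(n,\lambda,\Lambda,\alpha)>0$ and $\Sigma\subset\Gamma$ with $\mathcal H^{n-1-\gamma}(\Sigma)=0$ such that $u^\pm$ are pointwise $C^{2,\gamma}$ at every point of $\Gamma\setminus\Sigma$.

(b) If $F^\pm\in C^1$, then $\Sigma$ can be taken relatively closed, with $u^\pm$ of class $C^{2,\alpha}$ up to $\Gamma$ near every point of $\Gamma\setminus\Sigma$.

(c) If, in addition, $F^+-F^-$ is bounded and the oscillation of $DF^\pm$ on the unit ball centred at $M$ tends to $0$ as $|M|\to\infty$, then $\Sigma=\varnothing$.

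Part (c) applies, for example, to a single concave operator with $D^2F(M)\to0$ at infinity. For such operators it removes both compatibility conditions in (2), in every dimension and for every $\alpha<1$.

The singular set in (a) and (b) can be nonempty.

**Theorem 3.** For every sufficiently large $n$ there are concave uniformly elliptic $F^\pm$, a number $\kappa>0$, and a solution of (1) with $\psi=0$, $f^\pm=0$, $g=0$ such that $u(\cdot,0)$ is not $C^{1,1-\kappa}$ in any neighbourhood of $0$. The operators can be chosen either positively homogeneous or of class $C^{1,1}$.

Replacing $u$ by $-u$ gives the same statements for convex operators. So the $C^{1,1}$ question has a negative answer for general convex operators. Unlike in the nonconvex examples of [NV], the singularity is created by the interface: each equation separately satisfies the Evans–Krylov theorem.

**Corollary 4.** In large dimension there is a single concave operator $F$ for which no estimate
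$$
\|u^\pm\|_{C^{2,\alpha}(\overline{B^\pm_{1/2}})}\le C\big(\|u\|_{L^\infty(B_1)}+\|g\|_{C^{1,\alpha}}\big)\tag{3}
$$
holds for all solutions of (1) with $F^\pm=F$, $\psi=0$, $f^\pm=0$ and $g$ linear.

Estimate (3) is asserted in [SS, Theorem 4.16], on which the proof of [SS, Theorem 1.3] relies. The argument there applies a one-operator estimate to $F(\cdot+A_k^+)$ and $F(\cdot+A_k^-)$, which in general differ when $\nabla'g(0)\neq0$. We use neither statement. We do not determine the smallest dimension in which Theorem 3 holds.

The positive results use Caffarelli's compactness method [CC] and Savin's small-perturbation idea [Sa]. Theorem 2 is in the spirit of [ASS].

## 2. Preliminaries and proof of Theorem 1

Write $T=\{x_n=0\}$. "Piecewise" means "on each closed side of $T$". The *$H^\pm$-problem* is
$$
H^\pm(D^2u,Du,x)=0\ \text{ in }\{\pm x_n>0\},\qquad u_n^+=u_n^-\ \text{ on }T,
$$
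with $H^\pm$ continuous, uniformly elliptic and Lipschitz in $Du$. It is a *model problem* if $H^\pm$ depend only on $D^2u$.

Let $\mathcal P$ be the space of functions "quadratic polynomial $+\,c\,x_n|x_n|$". If a function is $C^1$ and piecewise $C^2$, its piecewise second-order Taylor polynomial at a point of $T$ belongs to $\mathcal P$.

Problem (1) reduces locally to an $H^\pm$-problem. Rotate so that $|\nabla\psi|\le1$ near the given point, and flatten $\Gamma$. The jump becomes $\tilde g=g/\sqrt{1+|\nabla\psi|^2}$. Subtract the piecewise $C^{2,\alpha}$ function $(x_n)_+\int\tilde g(x'-x_ny)\eta(y)\,dy$, where $\eta$ is a mollifier. This gives
$$
H^\pm(M,p,x)=F^\pm\big(J(x)^TMJ(x)-p_nD^2\psi(x')+N^\pm(x)\big)-\tilde f^\pm(x).\tag{4}
$$
Here $J\in C^{1,\alpha}$ is the Jacobian of the flattening. The $C^{0,\alpha}$ norms of $N^\pm$ and $\tilde f^\pm$ are bounded by multiples of $\|g\|_{C^{1,\alpha}}$ and $\|f^\pm\|_{C^{0,\alpha}}$.

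**Lemma 5.** Let $u$ be continuous and solve the equation on each side of $T$. The zero-jump condition is equivalent to the following. Whenever a $C^1$, piecewise $C^2$ function $\varphi$ touches $u$ from above at $x\in T$, one has $\max_\pm H^\pm(D^2\varphi^\pm,D\varphi,x)\ge0$, and symmetrically from below. It suffices to check this for $\varphi\in C^2$.

*Proof.* Suppose the jump is zero and, without loss of generality, that $\varphi$ touches strictly. A vertical translate of $\varphi-s|x_n|$ touches $u$ at a nearby point, which cannot lie on $T$. Let $s\downarrow0$.

Conversely, if the jump inequality fails at $0$, then $u\le l-c|x_n|+o(|x|)$ with $c>0$, $l$ affine and $l(0)=u(0)$. Take $K$ large and then $r$ small. A vertical translate of $l+\frac{c}{(K+1)r}(|x'|^2-Kx_n^2)$ touches $u$ from above inside $B_r$, and both $H^\pm$ are negative on it. ∎

Hence solutions satisfy Pucci inequalities across $T$, obey the Krylov–Safonov estimates, and are stable under locally uniform limits. We use the following facts about model problems.

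* **(F1)** Solutions are $C^{1,\alpha_1}$ across $T$ for a universal $\alpha_1>0$, with interior estimates [DFS, Theorem 1.2].
* **(F2)** The difference of two solutions lies in the Pucci class ([SS, Theorem 4.7] and Lemma 5). In particular, the Dirichlet problem has at most one solution.
* **(F3)** The Dirichlet problem with continuous data is solvable in bounded convex domains. Indeed, let $\chi$ be a smooth step function and solve $\chi(x_n/s)H^+(D^2u_s)+(1-\chi(x_n/s))H^-(D^2u_s)=0$ by [CKLS]. The $u_s$ are equicontinuous up to the boundary, and converge as $s\to0$ to the solution by Lemma 5 and (F2).
* **(F4)** Suppose the operators are concave, $|u|\le1$ in $B_1$, and $u|_T$ is a quadratic polynomial. Then $u$ is piecewise $C^{2,\beta}$ in $B_{1/2}$, with universal $\beta>0$ and a universal bound. This is the Evans–Krylov estimate up to a flat boundary; see [SiS].

**Lemma 6.** Let $|u|\le1$ solve a model problem in $B_1$ with $H^\pm(0)=0$. If $n=2$, then $u$ has a universal piecewise $C^{2,\alpha_0}$ bound in $B_{1/2}$. If $H^\pm$ are linear, it has a universal piecewise $C^{2,1}$ bound, in any dimension.

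*Proof.* Let $n=2$, and take the approximations $u_s$ of (F3) in $B_{7/8}$. They are $C^2$ by Nirenberg's theorem and [CC, Theorem 8.1]. Both $u_s$ and its difference quotients in $x_1$ solve linear uniformly elliptic equations $a_{ij}w_{ij}=0$. Nirenberg's planar $C^{1,\alpha_0}$ estimate [GT, Theorem 12.4] needs no continuity of the coefficients. Applying it twice bounds $\partial_1u_s$ in $C^{1,\alpha_0}$, uniformly in $s$. Thus $u_{11},u_{12}\in C^{0,\alpha_0}$. On each side, the equation expresses $u_{22}$ as a Lipschitz function of these two.

In the linear case, apply (F1) to iterated tangential difference quotients, and recover the remaining derivatives from the equation. ∎

**Lemma 7.** Let $H^\pm$ be $(\lambda,\Lambda)$-elliptic and $\Lambda$-Lipschitz in $p$, with
$$
|H^\pm(0,0,x)|\le\delta,\qquad |H^\pm(M,p,x)-H^\pm(M,p,y)|\le(\delta+\Lambda|M|+\Lambda|p|)|x-y|^\alpha.
$$
Assume one of the following:

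(A) $n=2$ and $\alpha<\alpha_0$;

(B) on $\{|M|+|p|\le1/\Lambda\}$, the derivative $D_MH^\pm$ exists and has a modulus of continuity $\omega$ in $M$.

There are $\delta_0,C$, depending only on $n,\lambda,\Lambda,\alpha$ and, in case (B), on $\omega$, with the following property. If $\delta\le\delta_0$, every solution with $|u|\le\delta$ in $B_1$ has piecewise $C^{2,\alpha}$ norm at most $C\delta$ in $B_{1/2}$.

*Proof.* Consider balls $B_r(x_0)\subset B_1$ that are centred on $T$ or disjoint from $T$. Call $P\in\mathcal P$ *compatible* if $H^\pm(D^2P^\pm,DP(x_0),x_0)=0$ for each side meeting the ball.

We claim that there are $\theta,\eta\in(0,1)$ as follows. Suppose that $r,A\le\eta$, that $P$ is compatible, and that
$$
\delta+|DP(x_0)|+|D^2P|\le\eta A,\qquad |u-P|\le Ar^{2+\alpha}\ \text{ in }B_r(x_0).
$$
Then some compatible $P'$ satisfies $|u-P'|\le A(\theta r)^{2+\alpha}$ in $B_{\theta r}(x_0)$ and $|P'-P|\le CAr^{2+\alpha}$ in $B_r(x_0)$.

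Suppose this fails along a sequence with $\eta\to0$, and put $s=Ar^\alpha$. The functions $(u-P)(x_0+rx)/(sr^2)$ are bounded by $1$. They solve the problems with operators
$$
s^{-1}H^\pm\big(D^2P^\pm+sM,\ DP(x_0+rx)+srp,\ x_0+rx\big).
$$
These operators vanish at $(0,0,0)$, and differ from their values at $(M,0,0)$ by $o(1)(1+|M|+|p|)$. So a subsequence of the functions converges to a solution of a model problem, which is linear in case (B).

By Lemma 6, for a fixed small $\theta$ the limit is within $\frac12\theta^{2+\alpha}$ of its piecewise Taylor polynomial in $B_\theta$. Adding $o(1)x_n^2$ on each side restores compatibility. This contradiction proves the claim.

For $x_0\in T$, iterate the claim from a small fixed radius $r_0$, starting with $P=c^\pm x_n^2$, $|c^\pm|\le C\delta$, and $A=C\delta r_0^{-2-\alpha}$. Throughout the iteration,
$$
\delta+|DP(x_0)|+|D^2P|\le CAr_0^\alpha\le\eta A,
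$$
and $A\le\eta$ if $\delta_0$ is small.

If $h=\operatorname{dist}(x_0,T)\in(0,r_0/2)$, start at radius $h$ with $CA$ in place of $A$. Use the polynomial already found at the nearest point of $T$, corrected by $O(Ah^\alpha)x_n^2$. At the remaining points, start at radius $r_0/2$. The resulting uniform expansions give the estimate. ∎

**Proof of Theorem 1.** Make the reduction (4). Divide $u$ and the data by a large multiple of the sum of their norms; this preserves the ellipticity constants. Apply Lemma 7(A) and a covering argument. ∎

## 3. Proof of Theorem 2

We work with the reduced problem (4). Let $\mathcal V$ be the set of functions $|v|\le1$ that solve in $B_1$ some model problem with concave operators $G^\pm$, having the ellipticity constants of (4). Touching with paraboloids gives $|G^\pm(0)|\le C$. Thus $\mathcal V$ is compact under locally uniform convergence. For $y\in T$ put
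$$
e_v(y,r)=r^{-2}\min_{P\in\mathcal P}\|v-P\|_{L^\infty(B_r(y))}.
$$

**Lemma 8.** Let $v\in\mathcal V$.

(i) $\int_{T\cap B_{1/4}}e_v(y,r)^{1/2}\,dy\to0$ as $r\to0$.

(ii) If $|v(x)|\le C|x|^2$, then $\liminf_{r\to0}e_v(0,r)=0$.

*Proof.* For a tangential unit vector $\xi$, let $w_h=h^{-2}(v(\cdot+h\xi)+v(\cdot-h\xi)-2v)$. By concavity, $w_h$ is a Pucci subsolution on each side. It is $C^1$ by (F1), so it is a subsolution across $T$. The $W^{2,\varepsilon}$ estimate and the local maximum principle [CC, Proposition 7.4 and Theorem 4.8] give $w_h\le C$ in $B_{3/4}$ for small $h$. Hence $v|_T$ is semiconcave there.

(i) Let $b(y,r)$ be $r^{-2}$ times the uniform distance from $v|_T$ to the quadratic polynomials on $T\cap B_r(y)$. By Alexandrov's theorem, $b(y,r)\to0$ for a.e. $y$.

A convex function differs on a ball of radius $r$ from an affine function by at most $Cr^2$ times the average of its Hessian measure on the doubled ball. So $\sup_{r\le1/8}b(\cdot,r)$ is bounded by a constant plus the maximal function of a finite measure. It is therefore in weak $L^1$, and its square root is integrable.

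There are universal $\theta$ and $C$ with
$$
e_v(y,\theta r)\le\tfrac12e_v(y,r)+Cb(y,r).
$$
Otherwise, subtracting the best $P$, normalizing and passing to a limit produces $v_0\in\mathcal V$ with quadratic trace and $e_{v_0}(0,\theta)\ge\frac12$. This contradicts (F4) for small $\theta$. Iteration and dominated convergence give (i).

(ii) Let $s(r)=\sup_{B_r\setminus T}v_{\xi\xi}$. For $h<r$ we have $s(r)\ge w_h(0)\ge-2C$, so $s(r)$ has a finite limit as $r\to0$. Apply the weak Harnack inequality to $s(r)-w_h$ and let $h\to0$. For some $q>0$,
$$
\Big(r^{-n}\int_{B_{r/4}}(s(r)-v_{\xi\xi})^q\Big)^{1/q}\le C\big(s(r)-s(r/4)\big)\to0.
$$
Along a subsequence, $r^{-2}v(rx)$ converges to a model solution $v_0$. The convergence is locally $C^2$ off $T$, by Evans–Krylov. So $(v_0)_{\xi\xi}$ is constant in $B_{1/4}\setminus T$ for every tangential $\xi$. The trace of $v_0$ is therefore quadratic near $0$, and (F4) gives (ii). ∎

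For the solution $u$ and $x\in T$, define
$$
E(x,r)=\min_{P\in\mathcal P}\Big\{r^{-2}\|u-P\|_{L^\infty(B_r(x))}+r^{\alpha/2}\Big(1+\sup_{B_r(x)}(|DP|+|D^2P|)\Big)\Big\}.
$$
Note that $E(y,\theta r)\le\theta^{-2}E(x,r)$ if $B_{\theta r}(y)\subset B_r(x)$.

Let $r_j\to0$, let $x_j$ stay in a compact part of $T$, and let $P_j$ attain $E_j=E(x_j,r_j)$. The functions $(u-P_j)(x_j+r_j\cdot)/(r_j^2E_j)$ solve the problems with operators
$$
G_j^\pm(M,p,y)=E_j^{-1}H^\pm\big(D^2P_j^\pm+E_jM,\ DP_j(x_j+r_jy)+E_jr_jp,\ x_j+r_jy\big).
$$
The second term in the definition of $E$ ensures that
$$
|G^\pm_j(M,p,y)-G^\pm_j(M,0,0)|\le Cr_j^{\alpha/2}(1+|M|+|p|).
$$
So a subsequence converges to some $v\in\mathcal V$. Adding to $P_j$ the rescaled best approximation of $v$ gives
$$
\limsup_j E(x_j+r_jy,\theta r_j)/E_j\le e_v(y,\theta)+\theta^{\alpha/2}\qquad(y\in T,\ |y|+\theta<1).\tag{5}
$$

**Proof of (a).** For a cube $I\subset T$ with centre $x_I$ and side $l_I$, put $E(I)=E(x_I,4nl_I)$. We claim that there is $k_0(n,\lambda,\Lambda,\alpha)$ as follows. For every sufficiently small $I$ there is $1\le k\le k_0$ such that the mean of $E(J)^{1/2}$, over the dyadic subcubes $J$ of generation $k$, is at most $\frac12E(I)^{1/2}$.

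To see this, take $v\in\mathcal V$ and subdivide the cube of side $1/(4n)$ centred at $0$. For $y\in J$ we have $e_v(x_J,2^{-k})\le4e_v(y,2^{1-k})$. By Lemma 8(i), the mean of $(e_v(x_J,2^{-k})+2^{-k\alpha/2})^{1/2}$ is less than $\frac14$ for some $k$. This condition is open in $v$, so compactness of $\mathcal V$ lets us take $k\le k_0$. The claim now follows from (5) by contradiction.

Apply the claim repeatedly, starting from a small cube $I$. At stage $i$ we obtain a partition of $I$ into cubes $J$ with
$$
2^{-ik_0}l_I\le l_J\le2^{-i}l_I,\qquad\sum|J|E(J)^{1/2}\le C2^{-i}.
$$
Call $J$ *bad* if $E(J)>2^{-i}$, and let $\gamma=\min\{\alpha,1/(4k_0)\}$. The bad cubes have total measure at most $C2^{-i/2}$. Hence $\sum_{\rm bad}l_J^{n-1-\gamma}\le C2^{-i/4}$, and the points lying in bad cubes at infinitely many stages form an $\mathcal H^{n-1-\gamma}$-null set.

At any other point $x$ we have $E(x,r)\le C_xr^\gamma$, since consecutive side lengths have bounded ratio. The minimizing polynomials then converge and give a $C^{2,\gamma}$ expansion.

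**Proof of (b).** Suppose that $E(x,r_j)\to0$, and that either the $P_j$ are bounded or $DF^\pm$ are uniformly continuous. The functions $(u-P_j)(x+r_j\cdot)/r_j^2$ tend to $0$ uniformly. Touching with paraboloids shows that the values of their operators at $(0,0,0)$ tend to $0$ as well. So Lemma 7(B) applies for large $j$, and $u$ is piecewise $C^{2,\alpha}$ near $x$.

This criterion holds at all the good points found in (a). Its conclusion is an open condition, which proves (b).

**Proof of (c).** Now $DF^\pm$ are uniformly continuous, so it suffices to show that $\liminf_{r\to0}E(x,r)=0$ for each $x\in T$.

First, $E(x,\cdot)$ is bounded. Suppose $E_j\to\infty$, with $x_j=x$. The difference $F^+-F^-$ is bounded, and $D^2P_j^+-D^2P_j^-$ is a multiple of $e_n\otimes e_n$. So the limit operators satisfy $G^+(M)=G^-(M+c\,e_n\otimes e_n)$. Here $|c|\le C$, because $|G^\pm(0)|\le C$.

By Lemma 5, $v+\frac c2(x_n)_+^2$ solves the single concave equation $G^-=0$ in $B_1$. Thus $e_v(0,\theta)\le C\theta^\beta$. By (5), for a fixed small $\theta$ we have $E(x,\theta r)\le E(x,r)$ whenever $r$ is small and $E(x,r)$ is large. Boundedness follows.

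Suppose now that $\liminf E(x,r)>0$. There are two cases.

* If $|D^2P_j|\to\infty$ along some sequence $r_j\to0$, this happens on both sides, since $D^2P_j^+-D^2P_j^-=O(E_j)$ as above. Also $DP_j(x)$ is bounded, because $E$ is. By hypothesis the limit operators are affine. Lemma 6 and (5) give $\liminf E=0$.
* Otherwise $|u-l|\le C|\cdot-x|^2$ for some affine $l$. A subsequence of $r^{-2}(u-l)(x+r\cdot)$ converges to a solution of a concave model problem with quadratic growth. Lemma 8(ii) gives $\liminf E=0$.

Both cases are contradictory. ∎

## 4. Proof of Theorem 3

The tangential variable will consist of $m$ vectors, and $u$ will depend on them through a matrix $Q$ of fixed size. For large $m$ the equation is almost of first order in $Q$, and has a family of nonquadratic, $2$-homogeneous approximate solutions $U_M$. As one zooms in, the parameter $M$ drifts at speed $1/m$. We choose the operators so that this drift amplifies $M$, and then show that an exact solution follows it through all scales.

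### 4.1 The operators

Let $d$ be large, let $e_0,\dots,e_d$ be the standard basis of $\mathbb R^{d+1}$, and put $\pi=e_0e_0^T$. Let $V=\mathbb R^{d+1}\otimes\mathbb R^{d+1}$ and $k=\dim V$. Write $V=V_0\oplus V_1\oplus V_2$, where $V_j$ is spanned by the $e_a\otimes e_b$ with exactly $j$ nonzero indices. The dimensions are $1$, $2d$ and $d^2$.

Let $\mathbb S$ be the space of symmetric matrices on $V$, with $X:X'=\operatorname{tr}(XX')$. Let $G$ be the group generated by $O(d+1)\otimes O(d+1)$ and the exchange of the two factors. It acts on $\mathbb S$ by conjugation, written $gX$. Let $K$ be the stabilizer of $V_0$, so that $G/K=\mathbb{RP}^d\times\mathbb{RP}^d$.

The $V_j$ are inequivalent irreducible representations of $K$. So a $K$-invariant element of $\mathbb S$ acts as a scalar $q_j$ on each $V_j$, and we denote it by $(q_0,q_1,q_2)$. For $\mu\in[\frac32,\frac52]$ set
$$
M=M_\mu=-\Big(1+\frac\mu d,\ \frac\mu d,\ 0\Big)=-\Big(1-\frac\mu d\Big)\pi\otimes\pi-\frac\mu d(\pi\otimes I+I\otimes\pi),
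$$
$$
a^+=\frac1d(1,0,0)+\frac{d-1}{dk}I,\qquad a^-=\frac1d\Big(0,\frac14,0\Big)+\frac1{2k}I.
$$
Both $a^\pm$ are positive definite with trace $1$.

Let $c_1,c_2$ be the squared cosines of the angles between $e_0$ and the two lines represented by $gK$. Then
$$
\begin{aligned}
-gM:(1,0,0)&=(1-\tfrac\mu d)c_1c_2+\tfrac\mu d(c_1+c_2),\\
-gM:(0,1,0)&=(1-\tfrac\mu d)(c_1+c_2-2c_1c_2)+\tfrac\mu d\big((d-1)(c_1+c_2)+2\big).
\end{aligned}
$$
On $[0,1]^2$, the partial derivatives of the first expression are at least $\mu/d$, and those of the second are at least $\mu-1$. Let $\mathcal T$ be the closed convex cone generated by $a^+$ and $a^-$. We conclude:

$(\ast)$ For $Q\in\mathcal T\setminus\{0\}$, the function $gK\mapsto gM:Q$ has a unique minimum, at $K$, and this minimum is nondegenerate.

For $\tau\ge0$ and $p\in\mathbb S$ define
$$
h^\pm_\tau(p)=\min_{a\in\operatorname{conv}(Ga^\pm)}\big\{a:p+\tau(|a|^2-|a^\pm|^2)\big\}.
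$$
These functions are concave, $G$-invariant, uniformly elliptic and nonincreasing in $\tau$. They are homogeneous for $\tau=0$ and $C^{1,1}$ for $\tau>0$. Moreover,
$$
h^\pm_\tau(p)\le a^\pm:p,\qquad h_\tau^\pm(p+cI)=h_\tau^\pm(p)+c,\qquad A^{-1}h^\pm_\tau(Ap)=h^\pm_{\tau/A}(p).
$$

By $(\ast)$, $h_0^\pm$ is smooth near $M$, with $h_0^\pm(M)=a^\pm:M$ and $Dh_0^\pm(M)=a^\pm$. For $p$ near $M$, the minimizer $a_*$ in $h_0^\pm(p)$ satisfies
$$
(a-a_*):p\ge c|a-a_*|^2=2c\,a_*:(a_*-a)\qquad\text{for }a\in Ga^\pm.
$$
The outer inequality is affine in $a$, so it holds on the convex hull. Also $|a|^2-|a_*|^2\ge-2a_*:(a_*-a)$. Hence there is $\tau_0>0$ such that $h^\pm_\tau=h^\pm_0$ on a fixed neighbourhood of all the $M_\mu$ when $\tau\le\tau_0$. We always take $0\le\tau\le\tau_0$, and usually omit $\tau$.

Let $m\ge k$, $\epsilon=1/m$ and $n=km+1$. Write $x=(Y,z)$ with $Y=(y_1,\dots,y_m)\in V^m$ and $z=x_n$. Our model problem is
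$$
u_{zz}+h^\pm(\mathbf p[u])=0\ \text{ for }\pm z>0,\qquad \mathbf p[u]=\frac1{2m}\sum_{j=1}^mD^2_{y_j}u.\tag{6}
$$
Its operators are concave and uniformly elliptic.

Put $Q=\sum y_jy_j^T$ and $t=\operatorname{tr}Q=|Y|^2$. We call $u$ *invariant* if it is a $G$-invariant function of $(Q,z)$, and then write $u(Q,z)$. For a function of $Q$, the chain rule gives
$$
\mathbf p[\varphi]=D\varphi+\epsilon\,\mathcal B_Q(D^2\varphi),\tag{7}
$$
where $\mathcal B_Q$ is the linear map with $\mathcal B_Q(X\otimes X)=2XQX$. Adding a linear combination of the *trivial functions* $1$, $z$ and $t-z^2/2$ preserves (6).

The approximate solutions are
$$
U_M(Q,z)=f_M(Q)-\tfrac12(a^\pm:M)z^2,\qquad f_M(Q)=\min_{g\in G}gM:Q.
$$
Here and below, $\pm$ is the sign of $z$.

### 4.2 The drift

Let $\Xi_1,\dots,\Xi_{2d}$ generate the rotations in the planes $(e_0,e_i)$ of the two factors. Expand
$$
\exp\Big(\sum\theta_i\Xi_i\Big)M=M+\sum\theta_iM_i+\tfrac12\sum\theta_i\theta_jM_{ij}+\cdots.
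$$
With $S=\pi+\frac\mu d(I-\pi)$, the generators of the first factor give
$$
M_i=-(e_0e_i^T+e_ie_0^T)\otimes S,\qquad M_{ii}=2(\pi-e_ie_i^T)\otimes S.
$$
The second factor is symmetric. Hence, for $q=(q_0,q_1,q_2)$,
$$
\begin{gathered}
M_{ij}:q=\nu(q)\delta_{ij},\qquad \nu(q)=\mathsf N:q,\qquad \mathsf N=\Big(2,\ \frac{\mu-1}d,\ -\frac{2\mu}{d^2}\Big),\\
R(q):=\sum_iM_iqM_i=\Big(2dq_1,\ q_0+\frac{\mu^2q_2}d,\ \frac{2\mu^2q_1}{d^2}\Big),\qquad R(q):q=4dq_0q_1+4\mu^2q_1q_2.
\end{gathered}\tag{8}
$$

Define the slice and the open convex cones
$$
\mathcal Z=\{Q\in\mathbb S:\ M_i:Q=0\text{ for all }i\},\qquad\mathcal N_\sigma=\{Q:\operatorname{dist}(Q,\mathcal T)<\sigma t\}.
$$
Both are $K$-invariant, and $\mathcal Z$ contains every $(q_0,q_1,q_2)$.

By $(\ast)$ we can fix $\sigma_1$ so small that each $Q\in\mathcal N_{3\sigma_1}$ is positive definite and has a unique, nondegenerate minimizer $g(Q)K$ in $f_M(Q)$. Here $g(Q)=\exp\sum\theta_i(Q)\Xi_i$ is close to the identity. The map $\Pi(Q)=g(Q)^{-1}Q$ takes values in $\mathcal Z$ and is the identity on $\mathcal Z\cap\mathcal N_{3\sigma_1}$. It is smooth, $1$-homogeneous, $K$-equivariant and trace preserving.

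Put $\mathcal C=\mathcal Z\cap\mathcal N_{2\sigma_1}$, and fix $\sigma\le\sigma_1$ with $\Pi(\mathcal N_\sigma)\subset\mathcal N_{\sigma_1}$. These choices are uniform in $\mu$.

For $Z\in\mathcal C$, let $(\mathsf H^{ij})$ be the inverse of the matrix $(M_{ij}:Z)$. Then
$$
f_M(Z)=M:Z,\qquad Df_M(Z)=M,\qquad D^2f_M(Z)=-\sum\mathsf H^{ij}M_i\otimes M_j.
$$
Define
$$
\phi_a(Z)=-a:\mathcal B_Z(D^2f_M)=2\sum\mathsf H^{ij}\operatorname{tr}(aM_iZM_j),\qquad\phi^\pm=\phi_{a^\pm}.
$$
The functions $\phi^\pm$ are $K$-invariant and $0$-homogeneous, and $|D^j\phi^\pm|\le C_jt^{-j}$ on $\mathcal C$.

Let $z_s$ be Brownian motion with generator $\partial_{zz}$, started at $z$. Put
$$
Z_s=Z+\int_0^sa^{\operatorname{sgn}z_{s'}}\,ds',\qquad\text{so that}\qquad t(Z_s)=t(Z)+s.
$$
Write $(Z^0_s,z^0_s)$ for the process started at $(0,0)$. The *drift* is
$$
\Phi=-\mathbb E\,D\phi^{\operatorname{sgn}z^0_1}(Z^0_1).
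$$
For $q=(q_0,q_1,q_2)$ put $\mathsf a(q)=q_1-q_0$ and $\mathsf b(q)=d(q_2-q_1)$. Both vanish on $I$, while $\mathsf a(M_\mu)=1$ and $\mathsf b(M_\mu)=\mu$.

**Lemma 9.** If $d$ is large, then $\mathsf a(\Phi)>0$ and $|\mathsf b(\Phi)/\mathsf a(\Phi)-2|<\frac18$ for all $\mu\in[\frac32,\frac52]$.

*Proof.* At a $K$-invariant point $Z$, the gradient of a $K$-invariant function is $K$-invariant. So it can be computed within the space of triples. There $\phi_a(Z)=2R(a):Z/\nu(Z)$, whence
$$
D\phi_a(Z)=\frac{2R(a)}{\nu(Z)}-\frac{2R(a):Z}{\nu(Z)^2}\,\mathsf N.
$$

Let $\vartheta_s$ be the fraction of $[0,s]$ during which $z^0$ is positive. By Lévy's theorem, $\vartheta=\vartheta_1$ has the arcsine law. By scaling, $\mathbb E\varphi(\vartheta_s)$ is independent of $s$ for smooth $\varphi$. Differentiating in $s$ gives $\mathbb P(z_1^0>0\mid\vartheta)=\vartheta$.

Now $Z_1^0=\vartheta a^++(1-\vartheta)a^-$, and $\phi_a$ is linear in $a$. Therefore
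$$
\Phi=2\,\mathbb E\big[(R(q):q)\,\mathsf N-R(q)\big],\qquad q=Z^0_1/\nu(Z^0_1).
$$

Let $\nu^+=\nu(a^+)=2/d$ and $\nu^-=\nu(a^-)=(\mu-1)/(2d)$, and set
$$
X=\frac{\vartheta\nu^+}{\vartheta\nu^++(1-\vartheta)\nu^-},\qquad p=\frac{\sqrt{\nu^+}}{\sqrt{\nu^+}+\sqrt{\nu^-}}.
$$
Apply $\nu^+\partial_{\nu^+}$ once and twice to the classical integral
$$
\mathbb E\log\big(\vartheta\nu^++(1-\vartheta)\nu^-\big)=2\log\frac{\sqrt{\nu^+}+\sqrt{\nu^-}}2.
$$
This gives $\mathbb EX=p$ and $\mathbb E[X(1-X)]=\frac12p(1-p)$. Also $(1-p)^2=p^2(\mu-1)/4$, so $p$ does not depend on $d$.

Componentwise, $q=\big(\frac X2,\frac{1-X}{2(\mu-1)},0\big)+O(1/d)$. By (8), as $d\to\infty$ and uniformly in $\mu$,
$$
\frac{\Phi_0}d\to\frac{2\,\mathbb E[(1-X)(2X-1)]}{\mu-1}=-\frac{2(1-p)^2}{\mu-1}=-\frac{p^2}2,\qquad
\Phi_1\to\mathbb E[X(1-2X)]=-p^2,\qquad\Phi_2\to0.
$$
Hence $\mathsf a(\Phi)/d\to p^2/2$ and $\mathsf b(\Phi)/d\to p^2$. ∎

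Fix such a $d\geq 10$. The next lemma supplies a global lower barrier.

**Lemma 10.** There are $\delta_1\in(0,\frac18]$ and $c_0\in(0,\frac\sigma2]$, and for each $\mu$ a function $\underline f\le f_M$ on $\mathbb S$, Lipschitz uniformly in $\mu$, such that:

* $D\underline f$ lies a.e. in the convex set $\{p:\ h^\pm_{\tau_0}(p)\ge a^\pm:M\text{ for both signs}\}$;
* $\underline f=f_M$ where $\operatorname{dist}(Q,\mathcal T)\le c_0$;
* $\underline f\le f_M-\delta_1$ on $\{t=2\}\setminus G\mathcal N_\sigma$.

*Proof.* Let $\mathcal Y$ be the intersection of that convex set with a large ball centred at $0$. It is $G$-invariant and contains $GM$. Let $f_1(Q)=\min_{p\in\mathcal Y}p:Q$. Since $a^\pm:p\ge a^\pm:M$ on $\mathcal Y$, we have $f_1\ge f_M-C\operatorname{dist}(\cdot,\mathcal T)$.

Let $t(Q)=2$ and $Q\notin G\mathcal N_\sigma$. Rotate $Q$ so that $f_M(Q)=M:Q$. Let $e$ be the unit vector pointing from $Q$ to its projection onto $\mathcal T$. Then $e:a^\pm\ge0$ and $e:Q\le-2\sigma$.

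Because $h^\pm$ are smooth near $M$, the matrix $M+s(e+\frac\sigma2I)$ lies in $\mathcal Y$ for a small fixed $s$. Hence $f_1(Q)\le f_M(Q)-s\sigma$. Take $\delta_1=\min\{s\sigma/2,1/8\}$, $\underline f=\min\{f_M,f_1+\delta_1\}$, and $c_0$ small. ∎

### 4.3 The inductive step

Put $L=(\log m)^2$ and $W(z)=1+z^4$. Let $u$ be an invariant solution of (6) in the cylinder $\{t<2,\ |z|<L\}$, continuous on its closure. We say that $u$ has *property $\mathrm H(\mu,C_*)$* if, with $M=M_\mu$:

* **(H1)** $|u-U_M|\le\delta_1$ in the cylinder.
* **(H2)** On $\{Q\in\mathcal N_\sigma,\ 1<t<2,\ |z|<L\}$, the function $v=m(u-U_M)$ is $C^1$ and piecewise smooth, and $|D_Q^jv|\le C_*W(z)$ for $0\le j\le30$.

**Proposition 11.** For every sufficiently large $C_*$ there is $\rho\in(0,1)$ such that the following holds for all large $m$. If $u$ has property $\mathrm H(\mu,C_*)$ with $\mu\in[\frac32,\frac52]$, then there are $A\ge1+1/m$, $\mu'\in[\frac32,\frac52]$ and a combination $P$ of trivial functions such that
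$$
u'(x)=A^{-1}\big(\rho^{-2}u(\rho x)-P(x)\big)
$$
has property $\mathrm H(\mu',C_*)$, with $\tau$ replaced by $\tau/A$.

*Proof.* Constants $C_0$ depend only on $d$. Other constants, and the terms $o(1)$ as $m\to\infty$, may depend on $C_*$, $\rho$ and the sets under consideration. All are uniform in $\mu$, $\tau$ and $u$. We write $X\lesssim X'$ for $|X|\le CL^CX'$.

Let $\mathcal O=\{Q\in\mathcal N_{2\sigma_1}:\operatorname{dist}(Q,\mathcal T)<c_0\}$. This set is open and convex, and $\mathcal O+\mathcal T\subset\mathcal O$. Its part in $\{t>1\}$ lies in $\mathcal N_\sigma$.

**Step 1: a rough estimate.** We show that, for each $s<1$,
$$
u-U_M=o(1)\quad\text{for }|z|\le sL\text{ and }t\le2,\ \text{ provided }Q\in\mathcal O\cap\mathcal Z\text{ or }t\le c_0.\tag{9}
$$

Fix $\eta>0$ and choose three smooth functions:

* $\underline f_\eta$, a mollification of $\underline f$ within $\eta/2$ of it;
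* $\zeta\ge0$, vanishing on $[-s,s]$, with $\zeta(\pm1)=\delta_1$;
* $\beta(Q)\ge0$, a mollified nondecreasing function of $\operatorname{dist}(Q,\mathcal T)$, which vanishes where this distance is at most $\sigma/2$ and is at least $\delta_1$ where it is at least $2\sigma$.

Note that $a^\pm:D\beta\le0$. By (7) and Lemma 10, for large $m$ the functions
$$
\underline f_\eta-\tfrac12(a^\pm:M)z^2-\eta(3-t)-\zeta(z/L),\qquad M:Q+\beta-\tfrac12(a^\pm:M)z^2+\eta(3-t)+\zeta(z/L)
$$
are respectively a strict subsolution and a strict supersolution of (6). The margin is $\eta-o(1)$.

They enclose $u$ on the boundary of the cylinder, by (H1) and the bound $u-U_M=o(1)$ on $G\mathcal N_\sigma\cap\{t=2\}$ from (H2). Hence they enclose $u$ inside. At the points in (9) we may assume $f_M(Q)=M:Q$, after a rotation if $t\le c_0$. There both barriers are within $4\eta$ of $U_M$. This proves (9).

**Step 2: the equation on the slice.** From now on $v=m(u-U_M)$ is regarded as a function of $(Z,z)$ with $Z\in\mathcal C$, and $D$ denotes differentiation in $Z$. Near the slice, $u=U_M+\epsilon\,v\circ\Pi$. By (7), on the slice $\mathbf p[u]=M+\epsilon\Theta$, where
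$$
\Theta=\mathcal B_Z(D^2f_M)+D_Q(v\circ\Pi)+\epsilon\,\mathcal B_Z\big(D_Q^2(v\circ\Pi)\big).
$$
This is an affine function of $(Dv,\epsilon D^2v)$, with coefficients smooth in $(Z,\epsilon)$. Composing test functions with $\Pi$ shows that $v$ is a zero-jump viscosity solution of
$$
\mathcal E[v]:=v_{zz}+\epsilon^{-1}\big(h^\pm(M+\epsilon\Theta)-h^\pm(M)\big)=0.\tag{10}
$$
Since $a^\pm\in\mathcal Z$, Taylor's formula gives
$$
\mathcal E[v]=\mathcal Lv-\phi^\pm+\epsilon B^\pm(Z):D^2v+\epsilon\,\mathcal R^\pm(Z,Dv,\epsilon D^2v),\qquad\mathcal L=\partial_{zz}+a^\pm:D.\tag{11}
$$
The coefficient $B^\pm$ is smooth and positive definite, because $\operatorname{tr}(a^\pm XZX)\ge c|X|^2$ when $Z>0$. The remainder $\mathcal R^\pm$ depends on $\epsilon$. It and each of its derivatives are $\lesssim1$ when $Z$ lies in a compact set and its other arguments are $\lesssim1$.

A *box* is a set $(\mathcal K\cap\mathcal Z)\times\{|z|\le sL\}$, with $\mathcal K\subset\mathcal O\cap\{t<2\}$ compact and $s<1$. An estimate holds *locally* if it holds on each box for large $m$.

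Given a box, mollify the function
$$
C\operatorname{dist}\big((Q,y),(\mathcal K+\mathcal T)\times[-s,s]\big)-t-2,
$$
with $C$ large, and put $y=z/L$. The resulting function $\Psi$ satisfies $\Psi\le-1$ on the box, and $a^\pm:D\Psi\le-1$ everywhere. Choose $t_1\in[\frac32,2)$ with $\mathcal K\subset\{t<t_1\}$. The domain
$$
\Omega=\{(Z,z):\ Z\in\mathcal Z,\ \Psi<1,\ t<t_1\}
$$
contains the box and lies in a larger box.

**Step 3: an accurate approximation.** For $e(Z,z)$ vanishing for large $t$, put
$$
\mathcal Ge(Z,z)=\mathbb E\int_0^\infty e(Z_s,z_s)\,ds.
$$
Before applying $\mathcal G$, we continue $e$ as a constant in $z$ beyond $|z|=L-1$.

The operator $\mathcal G$ commutes with $D$ and preserves bounds that are locally uniform in $Z\in\mathcal O$. Suppose that $e$ and $De$ are piecewise continuous. The Markov property then gives $(\mathcal Ge)_{zz}=-e-a^\pm:D\mathcal Ge$ in distributions. So $\mathcal Ge$ is $C^1$ across $z=0$, and $\mathcal L\mathcal Ge=-e$.

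Let $\chi(t)$ be smooth, equal to $0$ for $t\le\frac54$ and to $1$ for $t\ge\frac32$. Define
$$
v_0=\chi v,\qquad v_{i+1}=v_i+\mathcal G\mathcal E[v_i].
$$
For $t\ge\frac32$ we have $v_i=v$ and $\mathcal E[v_i]=0$. By (H2) and (11), with $28$ derivatives in $Z$,
$$
\mathcal E[v_0]-e\lesssim\epsilon,\qquad\text{where}\quad e:=\chi'v-(1-\chi)\phi^\pm.\tag{12}
$$
Moreover,
$$
\mathcal E[v_{i+1}]=\epsilon B^\pm:D^2(v_{i+1}-v_i)+\epsilon\big(\mathcal R^\pm[v_{i+1}]-\mathcal R^\pm[v_i]\big).
$$
So each iteration gains a factor $\epsilon$ and loses two derivatives. The function $\hat v=v_{10}$ is $C^1$ and piecewise $C^2$. With $N=9$, it satisfies locally
$$
\mathcal E[\hat v]\lesssim\epsilon^{N+1},\qquad D^j\hat v\lesssim1\quad(j\le N-1).\tag{13}
$$
It follows that $\hat v_{zz},\hat v_z\lesssim1$. Also $D^j(\hat v-v_1)\lesssim\epsilon$ for $j\le N-1$.

**Step 4: $v$ is smooth and close to $\hat v$.** Let $\omega(s)=L^{-1}\log(1+e^{Ls})$. Then $0<\omega'<1$ and $0<\omega''\le L\omega'$. For a small fixed $\eta>0$, set
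$$
b=\epsilon^N(3-t)+\eta\,\epsilon^{-1}\omega(\Psi)\qquad\text{on }\Omega.
$$
Adding or subtracting $b$ changes the argument of $h^\pm$ in (10) by $O(\eta)+o(1)$. So both $\mathcal E[\hat v+b]-\mathcal E[\hat v]$ and $\mathcal E[\hat v]-\mathcal E[\hat v-b]$ have the form
$$
b_{zz}+\tilde a:Db+\epsilon\tilde B:D^2b,
$$
with $\tilde a=a^\pm+O(\eta)+o(1)$ and $\tilde B$ bounded. This expression is at most
$$
-\tfrac12\epsilon^N+\eta\,\epsilon^{-1}\omega'(\Psi)\big(-\tfrac12+C/L+C\epsilon L\big)\le-\tfrac12\epsilon^N.
$$
By (13), $\hat v+b$ and $\hat v-b$ are a strict supersolution and a strict subsolution.

On $\{t=t_1\}$ we have $v=\hat v$. On $\{\Psi=1\}$ we have $|v-\hat v|=o(1/\epsilon)\le b$, by (9). Hence $|v-\hat v|\le b$ in $\Omega$. Since $\omega(-1)\le e^{-L}$, locally
$$
|v-\hat v|\le4\epsilon^N.\tag{14}
$$

Now substitute $Z=Z_0+\epsilon\xi$ and $z=z_0+\sqrt\epsilon\,y$, and multiply (10) by $\epsilon$. The resulting operators are uniformly elliptic in $(\xi,y)$ and Lipschitz in the gradient, independently of $m$. They are uniformly smooth for small arguments, and are $O(\epsilon)$ at zero. By (13) and (14), the oscillation of $v$ on unit balls in these variables is $o(1)$.

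Thus Lemma 7(B) applies to $v$ minus a constant. Apply the same lemma successively to the linear equations for difference quotients in $\xi$. We find that, locally, $v$ is $C^1$ and piecewise smooth, with
$$
|D^jv|\le C_j\epsilon^{-j}\qquad(j\ge1).\tag{15}
$$
Interpolating between (14) and (15) gives
$$
D^j(v-\hat v)=o(1)\quad\text{locally, for }j\le(N-1)/2.\tag{16}
$$
In particular, $D^jv\lesssim1$ for $j\le4$.

**Step 5: uniform derivative bounds.** We use Bernstein's method to prove that, locally,
$$
|D^jv|\le C_0t^{1-j}+C_0C_*t^{-3/4}W(z)\qquad(2\le j\le30).\tag{17}
$$

By induction on $j$, assume that $D^iv\lesssim1$ for $i\le\max\{4,j-1\}$. Put $\mathsf V=D^jv$ and differentiate (11) $j$ times. The derivatives of $(Dv,\epsilon D^2v)$ of order at most $\max\{2,j-3\}$ are $\lesssim1$. Each term given by the chain rule contains at most one factor of higher order. Therefore
$$
\mathcal A\mathsf V-D^j\phi^\pm\lesssim\epsilon\,(1+|\mathsf V|+|D\mathsf V|),
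$$
where $\mathcal A=\mathcal L+\epsilon(B^\pm+\epsilon\,\partial_3\mathcal R^\pm):D^2$, and $\partial_3$ is the derivative in the last argument.

The expression $\mathcal A|\mathsf V|^2$ contains a positive term of size at least $c\epsilon|D\mathsf V|^2$. It absorbs every error involving $D\mathsf V$, at a cost of $o(1)|\mathsf V|^2$. Since $a^\pm:Dt=1$, we get
$$
\mathcal A\big(t^{3/2}|\mathsf V|^2\big)\ge\tfrac32t^{1/2}|\mathsf V|^2-C_0t^{3/2-j}|\mathsf V|-o(1)(1+|\mathsf V|^2)\ge-C_0t^{5/2-2j}.
$$
For large $m$ we also have, on $\Omega$,
$$
\mathcal A\,t^{7/2-2j}\le-\tfrac14t^{5/2-2j},\qquad\mathcal A\big(e^{-C_0t}W^2\big)\le0,\qquad\mathcal A\,e^{L\Psi}\le0.
$$
Use (H2) on $\{t=t_1\}$. On $\{\Psi=1\}$, use (15) and the fact that $e^L$ exceeds every fixed power of $m$. The maximum principle gives
$$
t^{3/2}|\mathsf V|^2\le C_0t^{7/2-2j}+C_0C_*^2W^2+e^{L\Psi}\qquad\text{in }\Omega.
$$
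This proves (17).

**Step 6: expansion at scale $\rho$.** Let $r=\rho^2\le c_0/4$, with $\rho$ small and $C_*\rho^{1/2}\le1$. Let $w=\mathcal Ge$, with $e$ from (12). By Steps 3 and 4, $v-w$ and $D(v-w)$ are $o(1)$ locally in $\{t\le1\}$.

We have $e=-\phi^\pm$ for $t\le1$, and $|D^je|\le C_0C_*W$ for $t\ge\frac12$ and $j\le2$. Define
$$
\ell=\mathbb E\int_r^\infty De(Z^0_s,z^0_s)\,ds.
$$
This matrix is $K$-invariant. By Brownian scaling,
$$
|\ell-\Phi\log(1/r)|\le C_0C_*.\tag{18}
$$

Let $Z\in\mathcal C$ with $r\le t\le2r$, and first let $|z|\le1$. Couple $z_s$ and $z^0_s$ by reflection, and let $\mathsf s$ be their meeting time. Then
$$
\mathbb P(\mathsf s>s)\le|z|/\sqrt s,\qquad\mathbb E(\mathsf s\wedge s)\le2|z|\sqrt s,\qquad|Z_s-Z^0_s|\le C_0(r+\mathsf s\wedge s).
$$
We estimate $Dw(Z,z)-\ell$ by splitting the time integral.

* The times $s\le r$ contribute at most $C_0$.
* The times $r\le s\le\frac12$ contribute at most $C_0\int_r^\infty(|z|s^{-3/2}+rs^{-2})\,ds$.
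* The times $s\ge\frac12$ contribute at most $C_0C_*(r+|z|^{1/2})$, by Cauchy–Schwarz.

Since $C_*\rho^{1/2}\le1$, the total is
$$
|Dw-\ell|\le C_0(1+|z|/\rho).
$$

Put $P_0=\ell:Z-\frac12(a^\pm:\ell)z^2+b_0+b_1z$. Choose $b_0,b_1$ so that $w-P_0$ and its $z$-derivative vanish at $(ra^+,0)$. We have
$$
(w-P_0)_{zz}=\phi^\pm-a^\pm:(Dw-\ell).
$$
Integrating in $z$ and then in $Z$ gives $|w-P_0|\le C_0r(1+|z|/\rho)^3$ for $|z|\le1$.

For all $z$, the definition of $w$ gives $|w|+|Dw|\le C_0C_*W+C_0\log(1/r)$. It follows that $|b_0|+|b_1|\le C_0/\rho$. Hence, for $|z|\ge1$,
$$
|w-P_0|+|D(w-P_0)|\le C_0z^4/\rho\le C_0\,rW(z/\rho).
$$
Combining these bounds with (17), we obtain for large $m$
$$
r^{j-1}|D^j(v-P_0)|\le C_0W(z/\rho)\qquad(0\le j\le30)\tag{19}
$$
on $\{Z\in\mathcal Z\cap\mathcal N_{\sigma_1},\ r\le t\le2r,\ |z|\le\rho L\}$. The constant in (19) does not depend on $C_*$.

**Step 7: the new parameters.** By Lemma 9 and (18), we can fix $\rho$ so small that $\mathsf a(\ell)\ge1$ and $|\mathsf b(\ell)/\mathsf a(\ell)-2|\le\frac14$. Write $M+\epsilon\ell=AM_{\mu'}+b_2I$. Then
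$$
A=1+\epsilon\,\mathsf a(\ell)\ge1+\epsilon,\qquad\mu'=\frac{\mu+\epsilon\,\mathsf b(\ell)}{1+\epsilon\,\mathsf a(\ell)}.
$$
So $\mu'$ is a convex combination of $\mu$ and $\mathsf b(\ell)/\mathsf a(\ell)$, and lies in $[\frac32,\frac52]$. Also $U_{M+\epsilon\ell}=AU_{M_{\mu'}}+b_2(t-z^2/2)$. Define
$$
u'(Q,z)=A^{-1}\Big[r^{-1}\big(u(rQ,\rho z)-\epsilon b_0-\epsilon b_1\rho z\big)-b_2(t-z^2/2)\Big].
$$
By (9), $u'-U_{M_{\mu'}}=o(1)$ in the cylinder. This gives (H1).

Because the minimum defining $f_M$ is nondegenerate,
$$
f_{M+\epsilon\ell}=f_M+\epsilon\,\ell:\Pi(Q)+O(\epsilon^2)\qquad\text{in }C^{30}\big(\mathcal N_\sigma\cap\{1<t<2\}\big).
$$
On that set, therefore,
$$
m(u'-U_{M_{\mu'}})=(Ar)^{-1}(v-P_0)(r\Pi(Q),\rho z)+o(1),
$$
with $30$ derivatives in $Q$. By (19), (H2) holds with a constant $C_0$. It remains only to require $C_*\ge C_0$. ∎

### 4.4 Conclusion

**Starting the induction.** Take $\mu=2$, and either $\tau=0$ or $\tau=\tau_0$. Let $\chi_0(t)$ be smooth, equal to $1$ for $t\le2$ and to $0$ for $t\ge3$. Run the iteration of Step 3 on $\mathcal C\times\mathbb R$, starting from $v_0=0$, for the operator $\mathcal L+\chi_0(\mathcal E-\mathcal L)$.

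This produces a $K$-invariant $\hat v$ satisfying (13) with $N=61$ for $t\le2$. Its $Z$-derivatives are bounded on compact subsets of $\mathcal C$, uniformly in $z$ and $m$.

Two points of $\mathcal C$ in the same $G$-orbit lie in the same $K$-orbit, by uniqueness of the minimizer. So the restriction of $\hat v$ to $\overline{\mathcal O}\cap\mathcal Z\cap\{t=2\}$ extends to a continuous invariant function $\tilde v$, bounded uniformly in $m$. By (F3), solve (6) in the cylinder with boundary values $U_M+\epsilon\tilde v$. By uniqueness, the solution is invariant under $G$ and under the action of $O(m)$ on $(y_1,\dots,y_m)$. So it is invariant in our sense.

Step 1 used only bounds on the boundary of the cylinder, so it applies to this solution. Step 4 applies with $t_1=2$, and gives (16) for $j\le30$. Rescale by the fixed factor $\sqrt{c_0}/2$. We obtain a solution $u$ with property $\mathrm H(2,C_1)$, where $C_1$ does not depend on $m$.

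**Iteration.** Fix $C_*\ge C_1$ large, then $\rho$, and then $m$, and apply Proposition 11 repeatedly. Choose $Y$ and $Y'$ whose matrices $Q$ are $(1,0,0)$ and $I/k$. Both have $t=1$, so the trivial functions take equal values at $(Y,0)$ and $(Y',0)$.

For every $\mu$ we have $f_M((1,0,0))\le-1$ and $f_M(I/k)\ge-\frac14$. Property (H1) at stage $j$ therefore gives
$$
u(\rho^jY',0)-u(\rho^jY,0)\ge\tfrac12\rho^{2j}(1+1/m)^j=\tfrac12\rho^{j(2-2\kappa)},
$$
where the last equality defines $\kappa>0$. The function $u(\cdot,0)$ is even, so its gradient vanishes at $0$. Hence it is not $C^{1,1-\kappa}$ near $0$.

To arrange $F^\pm(0)=0$, subtract $h^\pm_\tau(0)$ from the operators and add $\frac12h^\pm_\tau(0)z^2$ to $u$. For larger $n$, add variables on which $u$ does not depend, and add their Laplacian to both operators. ∎

## 5. Proof of Corollary 4

Take the homogeneous operators $F^\pm$ and the solution $u$ from Theorem 3. Add a variable $x_0$, and write $M''$ for the block of $M$ in the old variables. Put
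$$
G^\pm(M)=M_{00}\mp M_{0n}+F^\pm(M''),\qquad F=\min\{G^+,G^-\},\qquad P=x_0|x_n|+\tfrac12x_0^2.
$$
By the form of (6), these operators are concave and uniformly elliptic. The function $u$ solves the $G^\pm$-problem, and $P$ has jump $g=2x_0$. A direct computation gives
$$
F(D^2P^\pm+M)=G^\pm(M)\qquad\text{for all small }M.\tag{20}
$$

Assume that (3) holds for $F$; we may take $\alpha$ small. Let $w$ be a piecewise $C^{2,\alpha}$ solution of the $G^\pm$-problem. Apply (3) to $P+cw/\|w\|_{C^2(B_1)}$, with $c$ small and fixed. In piecewise norms this gives
$$
[D^2w]_{\alpha,B_{1/2}}\le C\|w\|_{C^2(B_1)}.
$$
The scaled inequality holds on all balls centred on $T$, and by Evans–Krylov on balls disjoint from $T$. Interpolation and the standard absorption argument yield
$$
\|w\|_{C^{2,\alpha}(B_{1/4})}\le C\|w\|_{L^\infty(B_{1/2})}.\tag{21}
$$

Now let $w_s$ solve the model problem with operators $s^{-1}F(D^2P^\pm+sM)$ and boundary values $u$ on $\partial B_1$. By (20), stability and uniqueness, $w_s\to u$ uniformly as $s\to0$.

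Estimate (3), applied to $P+sw_s$, bounds $sw_s$ in piecewise $C^{2,\alpha}(B_{1/2})$. By interpolation, $sD^2w_s\to0$ there. So by (20), for small $s$ the function $w_s$ solves the $G^\pm$-problem in $B_{1/2}$, and it satisfies (21). Letting $s\to0$ shows that $u$ is piecewise $C^{2,\alpha}$ near $0$. This contradicts Theorem 3. ∎
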